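# A short proof of the Takahashi–Yamamoto theorems on moving singular sets for the heat equation with absorption

Claude

*Autonomous unpublished manuscript*

**Abstract.** Takahashi and Yamamoto proved that a moving compact submanifold of codimension $N\ge3$ is removable for $\partial_tu-\Delta u+u^p=0$ if $p\ge N/(N-2)$. For $1<p<N/(N-2)$ they proved existence and uniqueness of solutions with weak and strong singularities on it. We give a short proof of both theorems, using only textbook parabolic theory. The proof also removes their Hölder condition on the motion, allows all initial data with the right leading term, and extends the existence and uniqueness theorem to codimension two.

## 1. Statements and previous work

Let $M_0\subset\mathbb R^n$ be a compact smooth submanifold without boundary, of dimension $m\ge1$ and codimension $N=n-m\ge3$. Let $I\ni0$ be an open interval. Let $F_t$ $(t\in I)$ be diffeomorphisms of $\mathbb R^n$, jointly smooth in $(x,t)$, with $F_0=\mathrm{id}$. Put
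$$M_t=F_t(M_0),\qquad d(x,t)=\operatorname{dist}(x,M_t),\qquad \Sigma=\{(x,t):t\in I,\ x\in M_t\}.$$
We assume that, for some $B>0$ and all $t\in I$ and $y,z\in M_0$,
$$\|DF_t\|_\infty,\ \|D^2F_t\|_\infty,\ |\partial_tF_t(y)|\le B,\qquad |F_t(y)-F_t(z)|\ge B^{-1}|y-z|. \tag{1}$$
This is part of the standing hypothesis of [TY]. For $p>1$ write
$$H=\partial_t-\Delta,\qquad Pu=Hu+|u|^{p-1}u,\qquad k=N-2,\qquad a=\frac2{p-1},\qquad p_*=\frac N{N-2}.$$
The condition $p<p_*$ is equivalent to $a>k$. In that case let $L=(a(a-k))^{1/(p-1)}$.

**Theorem A (removability).** *Let $p\ge p_*$ and let $\Omega\subset\mathbb R^n$ be open. Every nonnegative $C^{2,1}$ solution of $Pu=0$ in $(\Omega\times I)\setminus\Sigma$ extends to a $C^{2,1}$ solution in $\Omega\times I$.*

For the next two statements let $I=(-T_0,\infty)$ with $0<T_0<\infty$, and let $Q=(\mathbb R^n\times[0,\infty))\setminus\Sigma$.

**Theorem B (existence and uniqueness).** *Let $1<p<p_*$, and let $\Phi(r)=cr^{-k}$ with $c>0$, or $\Phi(r)=Lr^{-a}$. Suppose that $0\le u_0\in C(\mathbb R^n\setminus M_0)$ and*
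$$u_0(x)/\Phi(d(x,0))\to1\quad\text{as }d(x,0)\to0. \tag{2}$$
*Then there is exactly one nonnegative $u\in C(Q)\cap C^{2,1}(Q\cap\{t>0\})$ such that $Pu=0$ for $t>0$, $u(\cdot,0)=u_0$, and*
$$u/\Phi(d)\to1\quad\text{as }d\to0,\ \text{uniformly for }t\in[0,\infty). \tag{3}$$

In [TY] the initial data are instead described by a heat potential. With $G(x,t)=(4\pi t)^{-n/2}e^{-|x|^2/4t}$, set
$$U(x)=\frac1{c_N}\int_0^{T_0}\!\!\int_{M_{-\tau}}G(x-\xi,\tau)\,d\mathcal H^m(\xi)\,d\tau,\qquad c_N=\frac{\Gamma(k/2)}{4\pi^{N/2}}.$$
Their hypothesis is that $u_0-cU$, respectively $u_0-LU^{a/k}$, is bounded. By the following fact, this implies (2).

**Proposition C.** *$d(x,0)^kU(x)\to1$ as $d(x,0)\to0$.*

Thus Theorem A gives [TY, Theorem 2.2], and Theorem B with Proposition C gives both parts of [TY, Theorem 2.6].

### Previous work

The elliptic results are due to Brezis and Véron [BV, V1] for points, and to Véron [V2] and Grillot [Gr] for submanifolds. Baras and Pierre [BP] characterized the removable sets of the parabolic equation by a capacity. Hirata [Hi] gave criteria in terms of Minkowski content. Takahashi and Yanagida [TYa] treated a moving point.

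For moving submanifolds, the only existence proof I know is that of [TY]. It builds its barriers from the time-dependent heat potential of $\Sigma$. This requires expansions of that potential and its gradient, with error terms uniform in time. These in turn rest on a theory of time-dependent Langer charts. Each of the nontrivial barriers is then checked in three regions and used in a sub- and supersolution method for noncylindrical domains. Removability is deduced from the theorem of [BP], using second derivative estimates for the same potential.

### What is new

The proof of Theorem B below makes three simplifications.

1. The barriers are explicit functions of $d$, and are needed only in a thin tube around $\Sigma$. The upper one blows up on the wall of the tube, so nothing has to be matched outside.
2. The barriers have leading terms $(1\pm\varepsilon)\Phi$, so no expansion with a rate is needed.
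3. A single comparison shows that the approximate solutions form a Cauchy sequence. It gives existence, continuity at $t=0$ and uniqueness together.

The heat potential appears only in Proposition C, which is one application of dominated convergence. Theorem A is proved directly by the classical test function method, without capacities.

The result is also stronger. The hypothesis $|F_t(y)-F_s(y)|\le B|t-s|^{1/2}$ of [TY] is dropped, so uniform translation is allowed. The datum $u_0$ may grow arbitrarily at infinity, and (2) is plainly necessary for (3). The case $N=2$, left open in [TY, Remark 2.9], is settled at the end of Section 4.

The individual tools are classical. Blow-up barriers go back to Keller and Osserman [K, O], and their use to avoid conditions at infinity to Brezis [Br]. Distance barriers and comparison with $(1+\varepsilon)u$ follow Loewner and Nirenberg [LN]. Inequality (4) below is Federer's condition for positive reach [Fe]. For the method of Section 2, see [BF, BP].

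### Textbook facts used

We use two standard facts; see [LSU, Chapters IV–V] or [Li].

**(Reg)** A locally bounded distributional solution of $Pu=0$ agrees almost everywhere with a $C^{2,1}$ solution. This is interior $L^q$ and Schauder regularity.

**(Dir)** Let $D\subset\mathbb R^n$ be a bounded smooth open set and $Z=D\times(0,\infty)$. Let $\mathcal L=\partial_t-\sum a_{ij}\partial_{ij}-\sum b_i\partial_i$ have smooth coefficients on $\overline Z$, with $(a_{ij})$ positive definite there. For each continuous $g\ge0$ on $\partial Z$, there is a nonnegative $v\in C(\overline Z)\cap C^{2,1}(Z)$ with $\mathcal Lv+v^p=0$ in $Z$ and $v=g$ on $\partial Z$.

Fact (Dir) follows from the linear theory by Picard iteration on each finite time interval, after truncating the nonlinearity outside $[0,\max g]$. The maximum principle shows that the truncation is inactive.

## 2. Proof of Theorem A

Let $q=p/(p-1)$, so that $p\ge p_*$ means $2q\le N$. Write $H'=\partial_t+\Delta$, and fix $0\le\varphi\in C_c^\infty(\Omega\times I)$.

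The set $K=\Sigma\cap\operatorname{supp}\varphi$ is a compact subset of a smooth submanifold of $\mathbb R^{n+1}$ of codimension $N$. Hence the set $K_\varepsilon$ of points of $\operatorname{supp}\varphi$ within Euclidean distance $\varepsilon<1$ of $K$ has measure $O(\varepsilon^N)$.

Mollify the indicator function of $\{\operatorname{dist}(\cdot,K)>\varepsilon/2\}$ at scale $\varepsilon/4$, and call the result $\chi_\varepsilon$. It vanishes near $K$ and equals $1$ at distance at least $\varepsilon$ from $K$. Its first and second derivatives are $O(\varepsilon^{-1})$ and $O(\varepsilon^{-2})$. The function $\zeta=\varphi\chi_\varepsilon$ is supported away from $\Sigma$.

*Integrability.* Test the equation with $\zeta^{2q}$. Since $(2q-2)p=2q$, Hölder's inequality gives
$$\int u^p\zeta^{2q}=\int uH'(\zeta^{2q})\le C\int_{\operatorname{supp}\varphi}u\,\zeta^{2q-2}\big(1+\varepsilon^{-2}\mathbf 1_{K_\varepsilon}\big)\le C\Big(\int u^p\zeta^{2q}\Big)^{1/p}\big(1+\varepsilon^{N-2q}\big)^{1/q}.$$
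So $\int u^p\zeta^{2q}$ stays bounded as $\varepsilon\to0$. By Fatou's lemma, $u\in L^p_{\rm loc}(\Omega\times I)$.

*The equation across $\Sigma$.* Now test with $\zeta$:
$$\Big|\int\chi_\varepsilon\,(u^p\varphi-uH'\varphi)\Big|\le C\varepsilon^{-2}\int_{K_\varepsilon}u\le C\varepsilon^{N/q-2}\|u\|_{L^p(K_\varepsilon)}\to0.$$
Thus $Hu=-u^p$ in the sense of distributions on $\Omega\times I$.

*Boundedness.* Choose $\varphi=1$ on an open ball $V\Subset\Omega\times I$. The compactly supported distribution $f=H(\varphi u)+\varphi u^p$ vanishes in $V$. Extend $G$ by zero to $t\le0$. Convolution in space-time gives
$$0\le\varphi u=G*f-G*(\varphi u^p)\le G*f.$$
Since $G$ is smooth off the origin, $G*f$ is smooth in $V$. So $u$ is locally bounded, and (Reg) finishes the proof. ∎

## 3. Two lemmas

A $C^{2,1}$ function $w$ is a *supersolution* if $Pw\ge0$, and a *subsolution* if $Pw\le0$.

**Lemma 1.**

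(a) *Let $\mathcal O\subset\mathbb R^n\times(0,T)$ be bounded and open, and let $Pv\le0\le Pw$ in $\mathcal O$. If $\limsup(v-w)\le0$ at every point of $\partial\mathcal O\cap\{t<T\}$, then $v\le w$ in $\mathcal O$.*

(b) *If $v,w\ge0$ are supersolutions and $\lambda\ge1$, then $\lambda v+w$ is a supersolution.*

(c) *If $\psi>0$ is smooth and the constant $\Lambda>0$ satisfies $\Lambda^{p-1}\ge a\psi H\psi+a(a+1)|\nabla\psi|^2$, then $\Lambda\psi^{-a}$ is a supersolution.*

*Proof.* (a) Suppose not. Then for some $T'<T$ and $\eta>0$, the function $v-w-\eta t$ attains a positive maximum over $\mathcal O\cap\{t\le T'\}$. At that point $H(v-w)\ge\eta$ and $v>w$. Hence $Pv>Pw$ there, a contradiction.

(b) Use $(\lambda v+w)^p\ge\lambda v^p+w^p$.

(c) Since $ap=a+2$,
$$P(\Lambda\psi^{-a})=\Lambda\psi^{-a-2}\big(\Lambda^{p-1}-a\psi H\psi-a(a+1)|\nabla\psi|^2\big).\qquad∎$$

The next lemma contains all the geometry needed for Theorem B. From here on, constants in $O(\cdot)$ do not depend on $x$ or $t$.

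**Lemma 2.** *There is $\delta>0$ such that on $\{0<d<\delta\}$ the function $d$ is smooth, $|\nabla d|=1$, and $Hd=-(N-1)/d+O(1)$.*

*Proof.* For $y_0,z_0\in M_0$, Taylor's formula and compactness give $z_0-y_0=e+O(|z_0-y_0|^2)$ with $e\in T_{y_0}M_0$. Put $y=F_t(y_0)$ and $z=F_t(z_0)$. By (1),
$$z-y=DF_t(y_0)e+O(|z_0-y_0|^2)=DF_t(y_0)e+O(|z-y|^2).$$
The first term is tangent to $M_t$ at $y$. So there is $\kappa>0$, independent of $t$, with
$$|\nu\cdot(z-y)|\le\kappa|\nu|\,|z-y|^2\qquad(y,z\in M_t,\ \nu\perp T_yM_t). \tag{4}$$

Let $\delta=1/(4\kappa)$ and $d=d(x,t)<\delta$. If $y\in M_t$ is a nearest point to $x$, then $\nu=x-y$ is normal at $y$. By (4), for all $z\in M_t$,
$$|x-z|^2=d^2-2\nu\cdot(z-y)+|z-y|^2\ge d^2+\tfrac12|z-y|^2.$$
So the nearest point $y=\pi(x,t)$ is unique. By compactness, $\pi$ is continuous.

Parametrize $M_t$ near $y$ by $\gamma(s)$, $s\in\mathbb R^m$, with $\gamma(0)=y$ and $E=D\gamma(0)$ isometric. For nearby times $t'$, use the parametrization $F_{t'}\circ F_t^{-1}\circ\gamma$. The parameter $s$ of the nearest point solves
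$$(\gamma(s)-x)\cdot\partial_i\gamma(s)=0,\qquad i=1,\dots,m.$$
The $s$-derivative of this system at $s=0$ is $\mathrm{Id}-S$, where $S_{ij}=\nu\cdot\partial_{ij}\gamma(0)$. Taking $z=\gamma(s)$ in (4) and letting $s\to0$ gives $\|S\|\le2\kappa d\le\frac12$. By the implicit function theorem, $\pi$ is smooth in $(x,t)$, and
$$D_x\pi=E(\mathrm{Id}-S)^{-1}E^{\mathsf T},\qquad \operatorname{tr}D_x\pi=\operatorname{tr}(\mathrm{Id}-S)^{-1}=m+O(d).$$

Since $d^2=|x-\pi|^2$ and $x-\pi$ is normal, $d\,\nabla d=x-\pi$. Hence $|\nabla d|=1$ where $d>0$. Taking the divergence gives $1+d\,\Delta d=N+O(d)$. Finally $|\partial_td|\le B$, because the points of $M_t$ move with speed at most $B$. ∎

By the chain rule, on $\{0<d<\delta\}$ we have, for smooth $\phi$ and real $b$,
$$H\phi(d)=-\phi''(d)-\frac{N-1}d\phi'(d)+O(|\phi'(d)|),\qquad Hd^{-b}=b(k-b)d^{-b-2}+O(d^{-b-1}). \tag{5}$$

## 4. Proof of Theorem B

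### Step 1. Approximate solutions

By (2), the function $h=u_0/\Phi(d(\cdot,0))$ extends continuously to $\mathbb R^n$, with $h=1$ on $M_0$. Let $\theta(t)=\max\{1-t,0\}$, and define on $Q$
$$g(x,t)=\Phi(d(x,t))\,\big[\theta(t)\,h(F_t^{-1}x)+1-\theta(t)\big].$$
Then $g\ge0$ and $g(\cdot,0)=u_0$. The bracket is continuous, and it equals $1$ on $\Sigma$ and for $t\ge1$. By compactness, $g/\Phi(d)\to1$ as $d\to0$, uniformly for $t\ge0$.

Exhaust $\mathbb R^n\setminus M_0$ by bounded smooth open sets $D_1\Subset D_2\Subset\cdots$, and let
$$Q_j=\{(F_t(y),t):y\in D_j,\ t>0\}.$$
In the coordinates $(y,t)$, the set $Q_j$ is a cylinder and $H$ has the form required in (Dir). So there is a solution $u_j\ge0$ of $Pu_j=0$ in $Q_j$ with $u_j=g$ on $\partial Q_j$. Set $u_j=g$ on $Q\setminus Q_j$. Then $u_j\in C(Q)$ and $u_j(\cdot,0)=u_0$.

### Step 2. Behaviour near $\Sigma$

We claim that
$$u_j/\Phi(d)\to1\quad\text{as }d\to0,\ \text{uniformly in }t\ge0\text{ and in }j. \tag{6}$$
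Fix $\varepsilon\in(0,1)$. We first define functions $w_\pm(r)$ such that
$$w_\pm(r)/\Phi(r)\to1\pm\varepsilon\ \text{ as }r\to0,\qquad \pm P\big(w_\pm(d)\big)\ge0\ \text{ for small }d. \tag{7}$$

If $\Phi=Lr^{-a}$, take $w_\pm=(1\pm\varepsilon)\Phi$. By (5) and $L^{p-1}=a(a-k)$,
$$P\big(w_\pm(d)\big)=\big[(1\pm\varepsilon)^p-(1\pm\varepsilon)\big]L^pd^{-a-2}+O(d^{-a-1}).$$

If $\Phi=cr^{-k}$, take $w_\pm=(1\pm\varepsilon)\Phi\pm r^{-b}$, where $\max\{k-1,kp-2\}<b<k$. Such a $b$ exists because $p<p_*$. By (5),
$$P\big(w_\pm(d)\big)=\pm b(k-b)d^{-b-2}+O(d^{-k-1}+d^{-kp}).$$

In both cases the first term dominates and has the required sign, which proves (7).

Choose $\rho<\delta$ so small that on $Q\cap\{d\le\rho\}$ the inequalities in (7) hold and $0\le w_-(d)\le g\le w_+(d)$. By Lemma 2 and (5), the function $\psi=\rho^2-d^2$ has $\psi$, $\nabla\psi$ and $H\psi$ bounded on $\{0<d<\rho\}$. So Lemma 1(c) provides a constant $\Lambda$ for which $\Lambda\psi^{-a}$ is a supersolution there. We show that
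$$w_-(d)-w_-(\rho)\ \le\ u_j\ \le\ w_+(d)+\Lambda(\rho^2-d^2)^{-a}\qquad\text{on }Q\cap\{d<\rho\}. \tag{8}$$

Off $Q_j$, and in particular on $\partial Q_j$, this holds because $u_j=g$. As $d\uparrow\rho$, the left side tends to $0$ and the right side to $+\infty$. The left side is a subsolution because $w_-(\rho)\ge0$. The right side is a supersolution by Lemma 1(b). Applying Lemma 1(a) in $Q_j\cap\{d<\rho,\ t<T\}$ for every $T$ proves (8).

The two bounds in (8) depend only on $d$. After division by $\Phi(d)$, they tend to $1-\varepsilon$ and $1+\varepsilon$ as $d\to0$. Since $\varepsilon$ is arbitrary, (6) follows.

### Step 3. Convergence

On $\{|x|<R\}$, the function $\psi=R-|x|^2/R$ satisfies $\psi H\psi\le2n$ and $|\nabla\psi|\le2$. By Lemma 1(c), there is $\Lambda_0=\Lambda_0(n,p)$ such that
$$W_R(x)=\Lambda_0\,(R-|x|^2/R)^{-a}$$
is a supersolution there. It blows up at $|x|=R$, and it tends to $0$ locally uniformly as $R\to\infty$.

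Fix $\varepsilon>0$ and a compact set $K\subset Q$, which may meet $\{t=0\}$. By (6), there is $r$ with $0<r<\min_Kd$ such that $u_i\le(1+\varepsilon)u_j$ on $Q\cap\{d=r\}$ for all $i,j$. Choose $R$ and $T$ so that $K\subset\{|x|<R,\ t<T\}$ and $W_R\le\varepsilon$ on $K$. The set
$$\mathcal O=\{d>r,\ |x|<R,\ 0<t<T\}$$
has compact closure in $Q$, so it lies in $Q_j$ for all large $j$.

For large $i,j$, compare $u_i$ with the supersolution $(1+\varepsilon)u_j+W_R$ in $\mathcal O$. The boundary inequality holds on $\{d=r\}$ by the choice of $r$. It holds on $\{t=0\}$ because the initial values agree, and on $\{|x|=R\}$ because $W_R$ blows up. Lemma 1(a) gives
$$u_i\le(1+\varepsilon)u_j+\varepsilon\quad\text{on }K,\ \text{for all large }i,j. \tag{9}$$

Fixing $\varepsilon$ and $j$ in (9) shows that the sequence is bounded on $K$. Then (9), for arbitrary $\varepsilon$, shows that it is uniformly Cauchy on $K$. So $u_j\to u$ locally uniformly on $Q$.

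The limit is continuous and nonnegative, and $u(\cdot,0)=u_0$. For $t>0$ it solves $Pu=0$ in distributions, hence classically by (Reg). It satisfies (3) by (6).

### Step 4. Uniqueness

Let $v$ be another solution with the stated properties. Both $u$ and $v$ satisfy (3), so the comparison that gave (9) applies to them, in either order. Letting $\varepsilon\to0$ gives $u=v$. ∎

**Remark (codimension two).** Theorem B also holds for $N=2$ and every $p>1$, with $\Phi=Lr^{-a}$ (where now $k=0$) or $\Phi=c\log(1+1/r)$. Lemma 2 does not use $N\ge3$, so only (7) for the logarithmic profile needs checking. Take $w_\pm=(1\pm\varepsilon)\Phi\mp r^{1/2}$. The functions $\Phi'$, $\Phi''+\Phi'/r$ and $\Phi^p$ are all $O(1/r)$ as $r\to0$. Hence (5) gives
$$P\big(w_\pm(d)\big)=\pm\tfrac14d^{-3/2}+O(d^{-1}).$$
This proves (7), and the rest of the proof is unchanged.

## 5. Proof of Proposition C

Let $J(y,\tau)$ be the Jacobian of $F_{-\tau}|_{M_0}$. It is continuous, it is bounded by (1), and $J(\cdot,0)=1$. We have
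$$c_NU(x)=\int_0^{T_0}\!\!\int_{M_0}G(x-F_{-\tau}y,\tau)\,J(y,\tau)\,d\mathcal H^m(y)\,d\tau.$$
Since $|F_{-\tau}y-y|\le B\tau$, we have $|x-F_{-\tau}y|^2\ge\frac12|x-y|^2-B^2\tau^2$. Therefore
$$G(x-F_{-\tau}y,\tau)\le C\tau^{-n/2}e^{-|x-y|^2/8\tau}\qquad(0<\tau<T_0). \tag{10}$$

Take any sequence $x_j$ with $0<r_j=d(x_j,0)\to0$, and let $y_j\in M_0$ be nearest to $x_j$. It suffices to prove that $r_j^kU(x_j)\to1$ along a subsequence. So we may assume that $y_j\to y_*$ and $(x_j-y_j)/r_j\to\nu$, a unit normal to $M_0$ at $y_*$.

Parametrize $M_0$ near $y_*$ by $\gamma$ on a ball $V\subset\mathbb R^m$, with $\gamma(0)=y_*$ and $E=D\gamma(0)$ isometric. Take $V$ so small that $D\gamma$ is bounded and $|\gamma(s)-\gamma(s')|\ge\frac12|s-s'|$ on $V$. For large $j$, write $y_j=\gamma(s_j)$.

By (10), the set $M_0\setminus\gamma(V)$ contributes $O(1)$ to $U(x_j)$. In the remaining integral substitute $y=\gamma(s_j+r_j\eta)$ and $\tau=r_j^2\sigma$. This gives
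$$c_Nr_j^kU(x_j)=O(r_j^k)+\iint G\Big(\frac{x_j-F_{-\tau}y}{r_j},\sigma\Big)J_j\,d\eta\,d\sigma.$$
Each point of $\mathbb R^m\times(0,\infty)$ lies in the domain of integration for large $j$. The Jacobian factors $J_j$ are uniformly bounded and tend to $1$ pointwise. Since $|F_{-\tau}y-y|\le Br_j^2\sigma$, the first argument of $G$ tends to $\nu-E\eta$.

To dominate the integrand, note that $|x_j-y|\ge r_j$, and hence
$$2|x_j-y|\ge|y-y_j|\ge\tfrac12r_j|\eta|.$$
By (10), the integrand is therefore at most $C\sigma^{-n/2}e^{-(1+|\eta|^2)/(C\sigma)}$. The $\eta$-integral of this bound is a constant times $\sigma^{-N/2}e^{-1/(C\sigma)}$, which is integrable on $(0,\infty)$ because $N\ge3$.

Finally $|\nu-E\eta|^2=1+|\eta|^2$, so dominated convergence gives
$$c_Nr_j^kU(x_j)\to\int_0^\infty\!\!\int_{\mathbb R^m}G(\nu-E\eta,\sigma)\,d\eta\,d\sigma=\int_0^\infty(4\pi\sigma)^{-N/2}e^{-1/(4\sigma)}\,d\sigma=c_N.\qquad∎$$
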